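\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[equation]{}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kx}{k^\times}
\newcommand{\ot}{\otimes}
\newcommand{\binv}{{\bar{\ }}}
\newcommand{\qf}[1]{\langle #1\rangle}
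\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A root subgroup and the Killing form of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G15 (11E72, 17B25)}

\begin{abstract}
Garibaldi constructed groups of type $E_8$ from four quaternion algebras and a
scalar $c$, and found their Killing forms and Rost invariants. We give short
proofs of his formulas. A root subgroup $\SL_2$ shows that the group is split
when $c=1$, and Witt cancellation then yields the Killing form for every $c$.
The half-spin representation is never decomposed, and the argument also covers
characteristic $3$.
\end{abstract}

\maketitle

In \cite{Ga}, Garibaldi used a subgroup $\PGL_2^{\times4}\times\mu_2$ of $E_8$
to attach a group of type $E_8$ to four quaternion algebras and a scalar $c$.
Part~1 of this note (\S\S\ref{setup.sec}--\ref{kill.sec}) reproves his formula
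\cite[Th.~14.1]{Ga} for the Killing form of that group, see Th.~\ref{kill}.
Everything rests on one observation: the element $\diag(-1,1)$ of $\PGL_2$ is
the central involution of a root subgroup $\SL_2$ of $E_8$. The triviality of
$H^1(k,\SL_2)$ then shows that the group is split for $c=1$. This determines the
form on the $128$-dimensional half-spin summand, by Witt cancellation.

The original proof branches the half-spin representation to $\PGL_2^{\times4}$
and takes the invariant forms on the pieces from \cite{Ga:A1}, which excludes
characteristic $3$. Two unknown scalars remain. They are found by working over
the real numbers, using the Rost invariant and the classification of isotropic
groups, and the Rost invariant in turn requires a cocycle calculation in a
subgroup of type $D_4$. None of these steps is needed here. We do keep from
\cite{Ga} the easy evaluation of the form on the summand of type $D_8$.

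Part~2 (\S\S\ref{rost.sec}--\ref{arason.sec}) is not needed for the Killing
form. There the same root subgroup gives the Rost invariant on all of
$\PGL_2\times\PSp_8\times\mu_2$ \cite[Th.~9.1]{Ga}, see Th.~\ref{rost}. We use
neither the classification of the invariants of $\PSp_8$ nor the results of
\cite{MPT} on the center. The last section records, for completeness, a trimmed
version of Garibaldi's extension of the Arason invariant.

Some of the tools have a history. Twisting by root subgroups of type $A_1$ is
familiar from Chernousov's work on groups split by quadratic extensions
\cite{Ch}, and Chernousov and Serre \cite{CS} twisted Killing forms by
elementary abelian $2$-subgroups. Lemma~\ref{perm} is a variant of the symmetry
argument in \cite[\S11]{Ga}, and the index reduction in \S\ref{rost.sec} is
borrowed from \cite{GPT}. Among later papers, Bermudez and Ruozzi \cite{BR}
generalize the degree $3$ results of \cite{Ga}, modulo decomposable invariants,
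by means of Merkurjev's theory of invariants of semisimple groups. Petrov and
Rigby \cite{PR} find the Killing forms for a different construction of $E_8$.

\tableofcontents

\subsection*{Notation and conventions}
The base field $k$ has characteristic $\ne2$. For $a\in\kx$, we write $\chi_a$
for the Galois character with values in $\Z/2$ given by $\sqrt a$. If $z$ is a
$1$-cocycle in a group $G$, then $G_z$ is the twisted group, and $x\mapsto xz$
is a bijection $H^1(k,G_z)\to H^1(k,G)$ that sends the trivial class to the
class of $z$ \cite[I.5.3]{Se}.

A quaternion algebra $Q$ has canonical involution $\binv$, and $Q'$ denotes its
norm form restricted to the pure quaternions. For a quadratic form $q$, we write
$nq$ for the orthogonal sum of $n$ copies. The hyperbolic plane is $\mathcal H$.
Numbered references to \cite{Ga} are to the arXiv version.

\part{The Killing form}

\section{The construction and its root subgroup}\label{setup.sec}

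\begin{para}[The groups]
Let $E_8$ be the split group of that type and $T$ a split maximal torus. We
identify roots with coroots, so the cocharacters of $T$ form the root lattice.
In orthonormal coordinates the roots are the $\pm e_i\pm e_j$, together with the
$\frac12(\pm e_1\pm\dots\pm e_8)$ having an even number of minus signs. The
roots of the first kind define the subgroup $\HSpin_{16}$. Its center
$\mu_2=\{1,\theta\}$ lies in $T$, and the quotient is $\PSO_{16}$. The element
$\theta$ acts by $+1$ on $\Lie\HSpin_{16}=\mathfrak{so}_{16}$ and by $-1$ on the
$128$ root spaces of the second kind.

The tensor product of the symplectic spaces $k^2$ and $k^8$ is a split quadratic
space, whence a map $\PGL_2\times\PSp_8\to\PSO_{16}$. Take $e_1,\dots,e_8$ to be
the weights on $k\binom10\ot k^8$, so that the diagonal tori map to $T/\mu_2$.
The cocharacter lattice of $\PGL_2\times\PSp_8$ is generated by the coroots and
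two further elements, whose images are
\[
\beta=\tfrac12(e_1+\dots+e_8)\quad\text{and}\quad
\tfrac12(e_1+\dots+e_4-e_5-\dots-e_8).
\]
Both are roots of $E_8$. Therefore the map lifts to $\HSpin_{16}$, and the
cocharacter $t\mapsto\diag(t,1)$ of $\PGL_2$ becomes the coroot $\beta$. Writing
also $k^8=k^2\ot k^2\ot k^2$, we obtain the inclusions of \cite[\S\S7, 11]{Ga}:
\[
\PGL_2^{\times4}\times\mu_2\ \subset\ \PGL_2\times\PSp_8\times\mu_2\ \subset\
\HSpin_{16}\ \subset\ E_8 .
\]
\end{para}

\begin{para}[The construction]
Let $Q$ be a quaternion algebra, $y$ a cocycle in $\PSp_8$, and $c\in\kx$. We
write $\xi(Q,y,c)$ for the image of this triple in $H^1(k,E_8)$. Similarly, the
smallest of the four groups gives classes $\xi(Q_1,Q_2,Q_3,Q_4,c)$. Twisting
$E_8$ by such a class gives the group \emph{constructed from $Q_1,\dots,Q_4$ and
$c$}.

The elements $w=\mat0110$ and $d=\mat{-1}001$ of $\PGL_2$ are commuting
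involutions, and
\begin{equation}\label{klein}
\text{the cocycle $w^{\chi_a}d^{\chi_b}$ defines the quaternion algebra $(a,b)$.}
\end{equation}
Indeed, the twisted Galois action on $2$-by-$2$ matrices fixes the anticommuting
elements $\sqrt a\mat{-1}001$ and $\sqrt b\mat0110$.
\end{para}

Let $L$ be the subgroup generated by the root groups of $\pm\beta$. We identify
it with $\SL_2$ so that $\beta(t)=\diag(t,t^{-1})$.

\begin{lem}\label{root}
\begin{enumerate}
\item The element $d$ is $-1\in L$.
\item The group $\PSp_8$ commutes with $L$.
\item The elements $\theta$ and $w$ normalize $L$. They act on it as conjugation
by $\mat{-1}001$ and $\mat01\lambda0$ respectively, for some $\lambda\in\kx$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we have $d=\beta(-1)$.

The centralizer $M$ of the cocharacter $\beta$ is generated by $T$ and the root
groups of the roots $\alpha\perp\beta$. For such an $\alpha$, neither of
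$\alpha\pm\beta$ is a root. So $M$ normalizes $L$, and its derived group
commutes with $L$. The perfect group $\PSp_8$ lies in $M$, which proves (2).

The element $\theta\in T$ has $\beta(\theta)=-1$, which gives its action. The
element $w$ inverts the cocharacter $\beta$, and so does $\mat01{-1}0\in L$.
Hence $w$ lies in $LM$ and normalizes $L$. Finally, an automorphism of $\SL_2$
that inverts the diagonal torus is conjugation by an antidiagonal matrix.
\end{proof}

\begin{para}[Normalization]\label{normal}
The square class of $\lambda$ depends on the identification of
$\HSpin_{16}/\mu_2$ with $\PSO_{16}$. Changing that identification by the point
$e_1(s)$ of the adjoint torus, for $s\in\kx$, multiplies $\lambda$ by
$s^{\pm1}$, because $(\beta,e_1)=\frac12$. \emph{We choose it so that
$\lambda=1$.} This only fixes the meaning of the parameter $c$. For an arbitrary
$\lambda$, the algebra $(a,c)$ in Lemma~\ref{key} becomes $(a,\lambda c)$, and
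the same proofs give Theorems \ref{kill} and~\ref{rost} with $\lambda c$ in
place of $c$.

Our convention agrees with that of \cite{Ga}. The identification there is made
with Chevalley bases, which leaves the sign $s=\pm1$ open, and the choice in
force can be read off from the $8$-by-$8$ matrix in \cite[\S8]{Ga}. For $b=1$
that matrix represents $w$ in a group of type $D_4$ containing $L$. It
interchanges the opposite root vectors $E_{23}-E_{67}$ and $E_{32}-E_{76}$ of
$L$, so $\lambda=1$.
\end{para}

\section{Removing the quaternion algebras}\label{key.sec}

\begin{lem}\label{key}
Let $a,b,c\in\kx$ and let $y$ be a cocycle in $\PSp_8$. The cocycle
$z=w^{\chi_a}\,y\,\theta^{\chi_c}$ represents $\xi(M_2(k),y,c)$, and
$L_z=\SL_1(D)$ for $D=(a,c)$. The composition
\[
\kx/\Nrd(D^\times)=H^1(k,L_z)\to H^1(k,(E_8)_z)
\xrightarrow{\ x\mapsto xz\ }H^1(k,E_8)
\]
sends $b$ to $\xi((a,b),y,c)$. In particular, $\xi(Q,y,1)$ does not depend on
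$Q$.
\end{lem}

\begin{proof}
By \eqref{klein}, $z$ represents $\xi((a,1),y,c)$ and $d^{\chi_b}z$ represents
$\xi((a,b),y,c)$. By Lemma~\ref{root}, $z$ acts on $L=\SL_2$ through the cocycle
in $\PGL_2$ that \eqref{klein} attaches to $(a,c)$, so $L_z=\SL_1(D)$. As
$d=-1\in L$, the cocycle $d^{\chi_b}$ is the image of $b$ under
$H^1(k,\mu_2)\to H^1(k,\SL_1(D))$, which is the natural map
$\kx/k^{\times2}\to\kx/\Nrd(D^\times)$. For the last claim, note that $D$ is
split when $c=1$, so $H^1(k,L_z)$ is trivial.
\end{proof}

\begin{lem}\label{perm}
Even permutations of the $Q_i$ do not change $\xi(Q_1,Q_2,Q_3,Q_4,c)$.
\end{lem}

\begin{proof}
A $3$-cycle of the tensor factors is an isometry of $(k^2)^{\ot4}$ of order $3$,
so it gives an element of $\PSO_{16}(k)$. Exactly one of its two preimages in
$\HSpin_{16}$ has order $3$, and that preimage is therefore a $k$-point.
Conjugation by it fixes $\theta$ and permutes the factors of $\PGL_2^{\times4}$
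by the $3$-cycle: this holds in $\PSO_{16}$, and a homomorphism from a connected
group has at most one lift to $\HSpin_{16}$. Conjugation by a $k$-point acts
trivially on $H^1(k,E_8)$.
\end{proof}

\begin{prop}\label{split}
The group constructed from $Q_1,\dots,Q_4$ and $c=1$ is split.
\end{prop}

\begin{proof}
Move each $Q_i$ in turn to the first position by Lemma~\ref{perm}, and replace
it with $M_2(k)$ by Lemma~\ref{key}. What remains is the trivial class.
\end{proof}

\section{The reduced Killing form}\label{kill.sec}

The Killing form of the Chevalley lattice of type $E_8$ is $60$ times a
unimodular form, the \emph{reduced Killing form}, which restricts to the
standard inner product on the root lattice \cite[\S5]{GN}. By base change and
descent, every group $G$ of type $E_8$ over $k$ has a reduced Killing form
$q_G$. For the split group, $\Lie T$ has the orthonormal basis $e_1,\dots,e_8$
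and opposite root spaces span hyperbolic planes, so
\begin{equation}\label{splitform}
q_{E_8}\cong8\qf1\perp120\,\mathcal H.
\end{equation}

\begin{thm}[$\operatorname{char}k\ne2$]\label{kill}
If $G$ is constructed from quaternion algebras $Q_1,\dots,Q_4$ and $c\in\kx$,
then
\[
q_G\cong8\qf{2c}\perp\qf{-2}\qf{1,-c}\,X,\qquad\text{where}\quad
X=\sum_iQ'_i+\sum_{i<j<\ell}Q'_iQ'_jQ'_\ell .
\]
\end{thm}

\begin{proof}
Let $G_1$ be constructed from the same algebras and the scalar $1$. The
eigenspaces of $\theta$ give an orthogonal decomposition
$\Lie G_1=\g_+\oplus\g_-$ with $\dim\g_+=120$. Write $q_\pm$ for the
restrictions of $q_{G_1}$. Twisting by $\theta^{\chi_c}$ leaves $\g_+$ alone and
replaces $\g_-$ with $\sqrt c\,\g_-$, so
\[
q_G\cong q_+\perp\qf c\,q_- .
\]
The group $G_1$ is split by Prop.~\ref{split}, so \eqref{splitform} gives
\[
q_+\perp q_-\ \cong\ 8\qf1\perp120\,\mathcal H\ \cong\
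8\qf1\perp q_+\perp\qf{-1}q_+ .
\]
Cancelling $q_+$, we find $q_-\cong8\qf1\perp\qf{-1}q_+$. Hence
\[
q_G\cong8\qf c\perp\qf{1,-c}\,q_+ .
\]
Since $\qf{1,1}\cong\qf{2,2}$, we have $8\qf c\cong8\qf{2c}$, and it remains to
check that $q_+\cong\qf{-2}X$.

On $\mathfrak{so}_{16}$ the reduced Killing form is $x\mapsto\frac12\tr(x^2)$,
because the two forms are invariant and agree on $\Lie T$. After twisting,
$\g_+$ is the space of skew elements of $\bigotimes_i(Q_i,\binv)$ and
$q_+(x)=\frac12\Trd(x^2)$. Decompose each $Q_i$ into scalars and pure
quaternions, on which $\Trd(x^2)$ is $\qf2$ and $\qf{-2}Q'_i$ respectively. The
skew elements are the orthogonal sum of the tensor products having pure
quaternions in a set $I$ of one or three positions and scalars elsewhere. Such a
summand contributes $\qf{-8}\prod_{i\in I}Q'_i$, so $q_+\cong\qf{-2}X$.
\end{proof}

\begin{rmk}
Write $N_i=\qf1\perp Q'_i$ for the norm form of $Q_i$. Substituting
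$Q'_i=N_i-1$ gives the Witt ring version of the formula \cite[\S15]{Ga}:
\[
\qf2(q_{E_8}-q_G)=\qf{1,-c}\Bigl(4\sum_iN_i-2\sum_{i<j}N_iN_j
+\sum_{i<j<\ell}N_iN_jN_\ell\Bigr).
\]
\end{rmk}

\part{Invariants of degree 3}

\section{The Rost invariant}\label{rost.sec}

\begin{para}[Background]\label{facts}
The Rost invariant $r_S$ of an absolutely simple, simply connected group $S$
takes values in $H^3(k,\mathbb Q/\Z(2))$. The $2$-torsion of this group is
$H^3(k,\Z/2)$ by \cite{MS}. We use the following published facts.
\begin{enumerate}
\item[(a)] Let $z$ be a cocycle in $E_8$, and suppose that a homomorphism
$S\to(E_8)_z$ takes short coroots to coroots. Then
$r_{E_8}(xz)=r_{E_8}(z)+r_S(x)$ for $x\in H^1(k,S)$. This combines the twisting
formula \cite[Lemme~7]{Gi} with the theory of Rost multipliers
\cite[Part~2, \S\S7, 9]{GMS}.
\item[(b)] For a quaternion algebra $D$, we have
$r_{\SL_1(D)}(b)=(b)\cdot[D]$, see \cite[\S31.B]{KMRT}.
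\item[(c)] The set $H^1(k,\PSp_8)$ classifies algebras $(C,\gamma)$ of degree
$8$ with symplectic involution. Every other symplectic involution $\gamma'$ on
$C$ is the twist of $\gamma$ by some $x\in H^1(k,\Sp(C,\gamma))$
\cite[\S29.D]{KMRT}. The discriminant $\Delta(C,\gamma)\in H^3(k,\Z/2)$ is the
invariant defined in \cite{GPT} by two properties: it vanishes for hyperbolic
$\gamma$, and $\Delta(C,\gamma')-\Delta(C,\gamma)$ is the relative discriminant
$r_{\Sp(C,\gamma)}(x)$ of \cite{BMT}.
\item[(d)] If $q$ is an anisotropic quadratic form of dimension $\ge8$ that is
not similar to a $3$-Pfister form, then $H^3(k,\Z/2)\to H^3(k(q),\Z/2)$ is
injective \cite[Satz~5.6]{Ar}.
\end{enumerate}
\end{para}

\begin{prop}\label{rost4}
The Rost invariant of $\xi(Q_1,Q_2,Q_3,Q_4,c)$ is $(c)\cdot\sum_i[Q_i]$.
\end{prop}

\begin{proof}
By Lemma~\ref{key}, (a), and (b), replacing $Q_1=(a,b)$ with $M_2(k)$ changes
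the Rost invariant by $(b)\cdot(a)\cdot(c)=(c)\cdot[Q_1]$. By Lemma~\ref{perm}
the same holds for each $Q_i$. Once all four algebras are split, the class comes
from $\mu_2\subset T$, and it is trivial by Hilbert's Theorem~90.
\end{proof}

\begin{thm}\label{rost}
For every quaternion algebra $Q$, every algebra $(C,\gamma)$ of degree $8$ with
symplectic involution, and every $c\in\kx$, we have
\[
r_{E_8}\bigl(\xi(Q,(C,\gamma),c)\bigr)=\Delta(C,\gamma)+(c)\cdot[Q\ot C].
\]
\end{thm}

\begin{proof}
Write $\rho$ for the left side minus the right side.

\emph{Step 1: $\rho$ does not depend on $\gamma$.} A short coroot of $\Sp_8$
acts on $k^2\ot k^8$ with nonzero weights $1,1,-1,-1$, so its image is a coroot
of $E_8$. By (a) and (c), twisting $\gamma$ by $x$ adds $r_{\Sp(C,\gamma)}(x)$
to both sides.

\emph{Step 2: $\rho=0$ if $\ind C\le4$.} By Albert's theorem
\cite[16.1]{KMRT}, $C$ is $M_2(k)\ot Q_3\ot Q_4$ for quaternion algebras $Q_3$
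and $Q_4$. By Step~1 we may take $\gamma$ to be the tensor product of the
canonical involutions. This is hyperbolic, so $\Delta(C,\gamma)=0$ and
Prop.~\ref{rost4} applies.

\emph{Step 3: the general case.} By Merkurjev's theorem (see \cite{MS}), $[C]$
is the Clifford invariant of an anisotropic form $q\in I^2k$. We induct on
$\dim q$, for all fields at once. By Step~2 we may assume that $C$ has index
$8$. Then $\dim q\ge8$, and $q$ is not similar to a $3$-Pfister form. By
induction, $\rho$ vanishes over every extension of $k$ that makes $q$ isotropic.
Some quadratic extension does so, whence $2\rho=0$ and $\rho$ lies in
$H^3(k,\Z/2)$. The field $k(q)$ also does so, whence $\rho=0$ by (d).
\end{proof}

\section{The Arason invariant of an involution}\label{arason.sec}

An algebra with orthogonal involution $(A,\sigma)$ is \emph{in $I^3$} if, over
every splitting field $K$ of $A$, the involution is adjoint to a form
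$q_{\sigma,K}\in I^3K$. The following is the existence theorem of
\cite[\S2]{Ga}. The classes in the proof are Garibaldi's. We merely observe that
the statement needs no comparison of different lifts and no separate argument in
index $2$.

\begin{thm}\label{arason}
Let $(A,\sigma)$ be in $I^3$. Assume that $\ind A\le2$, or that $2\ind A$
divides $\deg A$, or that $\deg A=16$. Then some $e\in H^3(k,\Z/4)$ restricts to
the Arason invariant $e_3(q_{\sigma,K})$ over every splitting field $K$ of $A$.
If $(A,\sigma)=(Q,\binv)\ot(C,\gamma)$ with $Q$ and $(C,\gamma)$ as in
Th.~\ref{rost}, one may take $e=\Delta(C,\gamma)$.
\end{thm}

Such an $e$ is automatically unique modulo the classes killed by the function
field of the Severi--Brauer variety of $A$.

\begin{proof}
If $\deg A<8$, take $e=0$ by the Arason--Pfister Hauptsatz. If $A$ is split
there is nothing to prove, so assume that it is not. The discriminant of
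$\sigma$ is trivial, and by Amitsur's theorem each component of the Clifford
algebra has Brauer class $0$ or $[A]$. The relations \cite[9.12]{KMRT} show that
$4$ divides $\deg A$ and that the two classes are $0$ and $[A]$. In particular,
the first hypothesis implies the second.

We use two facts from \cite[\S31]{KMRT}. The obstructions to lifting classes
from an adjoint group of type $D$ are given by the Brauer classes of the algebra
and of its Clifford components. The Rost invariant of a split spin group is the
Arason invariant.

Suppose that $2\ind A$ divides $\deg A$, and let $\tau$ be a hyperbolic
orthogonal involution on $A$. Its Clifford components also have classes $0$ and
$[A]$. With the components matched accordingly, $(A,\sigma)$ lifts to
$H^1(k,\Spin(A,\tau))$. Take for $e$ the Rost invariant of any lift. It is
$4$-torsion by \cite[Part~2, \S15]{GMS}, and it restricts correctly because
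$\Spin(A,\tau)$ splits over $K$.

Suppose that $\deg A=16$. As one Clifford component is split, $(A,\sigma)$ lifts
to some $\eta\in H^1(k,\HSpin_{16})$. Over $K$, the class $\eta$ lifts further
to $\Spin_{16}$, so $r_{E_8}(\eta)$ restricts to $e_3(q_{\sigma,K})$ by
\ref{facts}(a). Since $r_{E_8}$ is $60$-torsion \cite[Part~2, 16.8]{GMS}, we may
take $e=45\,r_{E_8}(\eta)$. For the last claim, let $\eta$ be the image of
$(Q,(C,\gamma),1)$ and apply Th.~\ref{rost}.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Ar]{Ar} J.\,Kr. Arason, \emph{Cohomologische Invarianten quadratischer
Formen}, J. Algebra \textbf{36} (1975), 448--491.

\bibitem[BMT]{BMT} G. Berhuy, M. Monsurr\`o, and J.-P. Tignol, \emph{The
discriminant of a symplectic involution}, Pacific J. Math. \textbf{209} (2003),
201--218.

\bibitem[BR]{BR} H. Bermudez and A. Ruozzi, \emph{Degree 3 cohomological
invariants of groups that are neither simply connected nor adjoint},
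arXiv:1305.2899.

\bibitem[Ch]{Ch} V. Chernousov, \emph{The kernel of the Rost invariant, Serre's
conjecture II and the Hasse principle for quasi-split groups
${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003), 297--330.

\bibitem[CS]{CS} V. Chernousov and J-P. Serre, \emph{Lower bounds for essential
dimensions via orthogonal representations}, J. Algebra \textbf{305} (2006),
1055--1070.

\bibitem[Ga08]{Ga:A1} S. Garibaldi, \emph{Orthogonal representations of twisted
forms of $\SL_2$}, Represent. Theory \textbf{12} (2008), 435--446.

\bibitem[Ga09]{Ga} S. Garibaldi, \emph{Orthogonal involutions on algebras of
degree 16 and the Killing form of $E_8$}, with an appendix by K. Zainoulline,
Contemp. Math. \textbf{493} (2009), 131--162; arXiv:0712.4133.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev, and J-P. Serre,
\emph{Cohomological invariants in Galois cohomology}, University Lecture Series,
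vol.~28, Amer. Math. Soc., 2003.

\bibitem[GPT]{GPT} S. Garibaldi, R. Parimala, and J.-P. Tignol,
\emph{Discriminant of symplectic involutions}, Pure Appl. Math. Q. \textbf{5}
(2009), 349--374.

\bibitem[Gi]{Gi} P. Gille, \emph{Invariants cohomologiques de Rost en
caract\'eristique positive}, $K$-Theory \textbf{21} (2000), 57--100.

\bibitem[GN]{GN} B.\,H. Gross and G. Nebe, \emph{Globally maximal arithmetic
groups}, J. Algebra \textbf{272} (2004), 625--642.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol,
\emph{The book of involutions}, Colloquium Publications, vol.~44, Amer. Math.
Soc., 1998.

\bibitem[MPT]{MPT} A. Merkurjev, R. Parimala, and J.-P. Tignol, \emph{Invariants
of quasi-trivial tori and the Rost invariant}, St. Petersburg Math. J.
\textbf{14} (2003), 791--821.

\bibitem[MS]{MS} A. Merkurjev and A. Suslin, \emph{$K$-cohomology of
Severi--Brauer varieties and the norm residue homomorphism}, Math. USSR Izv.
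\textbf{21} (1983), 307--340.

\bibitem[PR]{PR} V. Petrov and S.\,W. Rigby, \emph{The Allison--Faulkner
construction of $E_8$}, arXiv:2102.04261.

\bibitem[Se]{Se} J-P. Serre, \emph{Galois cohomology}, Springer, 2002.

\end{thebibliography}

\end{document}
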